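\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}

\title{$\bQ$-smoothings of terminal Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alt{\i}nok, Brown and Reid conjectured that every terminal Fano threefold deforms to one with only quotient singularities. Sano reduced the problem to a single singularity, the $A_{1,2}/4$ point. We deform this point globally by means of a vanishing theorem for one-forms on a cyclic cover. This proves the conjecture for $\bQ$-factorial threefolds of Picard rank one as soon as $h^0(-K_X)\ge2$, or $(-K_X)^3\ge\frac13$, or $4K_X$ is Cartier. In any Picard rank, it proves the conjecture when $|-K_X|$ is mobile. The full conjecture remains open.
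\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\bC$. A \emph{Fano threefold} is a projective threefold $X$ with terminal singularities and $-K_X$ ample. It is a \emph{Mori--Fano threefold} if it is also $\bQ$-factorial of Picard rank one.

\medskip

Mori--Fano threefolds are among the outputs of the Minimal Model Program, and they have not been classified. Much of the work on them assumes that all singularities are cyclic quotients. Locally this is harmless, since every terminal threefold singularity deforms to a collection of quotient points \cite[(6.4)]{Rei87}. A local deformation, however, need not extend to the whole variety.

A \emph{$\bQ$-smoothing} of $X$ is a proper flat family over a disc, with central fiber $X$, whose other fibers have only quotient singularities. Alt{\i}nok, Brown and Reid \cite[4.8.3]{ABR02} conjectured that every Fano threefold has one; we follow the formulation in \cite{San16}. The conjecture is still recorded as open in \cite{HS26}.

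\medskip

Namikawa \cite{Nam97} proved the conjecture for Gorenstein threefolds, and Minagawa \cite{Min99} and Takagi \cite{Tak02} obtained further cases. The strongest results are due to Sano. He showed that deformations of Fano threefolds are unobstructed, and he proved the conjecture when all singularities are ordinary \cite{San16}, or when some member of $|-K_X|$ has isolated singularities \cite{San17b}. He also showed that every Fano threefold deforms to one whose only non-quotient singularities are \emph{$A_{1,2}/4$ points}
\[
(x^2+y^2+z^3+u^2=0)\big/\tfrac14(1,3,2,1),
\]
see \cite{San17a}. That proof uses a coboundary map in local cohomology which goes back to Namikawa and Steenbrink \cite{NS95}. The map vanishes at an $A_{1,2}/4$ point, and Sano observes that a new method appears to be needed there. We give one. Our first result has no hypothesis on the singularities of anticanonical divisors, and allows all terminal singularities on $X$.

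\begin{theorem}[cf.\ Corollary \ref{cor:mori}]\label{thm:A}
A Mori--Fano threefold $X$ has a $\bQ$-smoothing if at least one of the following holds:
\[
\textup{(a)}\ \ h^0(X,-K_X)\ge2;\qquad
\textup{(b)}\ \ (-K_X)^3\ge\tfrac13;\qquad
\textup{(c)}\ \ 4K_X\text{ is Cartier}.
\]
\end{theorem}

Case (a) settles the conjecture for Mori--Fano threefolds of non-negative genus $g=h^0(-K_X)-2$. Case (c) settles it in the smallest Gorenstein index in which non-ordinary singularities occur.

\medskip

Here is the method. Give $x,y,z,u$ the weights $3,3,2,3$. If an $A_{1,2}/4$ point $p$ cannot be deformed globally, duality produces a class in $H^1(X_{\rm reg},\Omega^1\otimes\omega_X)$ that is non-zero near $p$. Its weight at $p$ is $-1$, so it acquires a pole on a resolution, and the usual vanishing theorems do not reach it. Suppose that a mobile subsystem of $|-mK_X|$ has weighted order greater than $m$ at $p$. The exceptional part of its pull-back then absorbs the pole, and logarithmic Akizuki--Nakano vanishing kills the class. On a Mori--Fano threefold, such a system exists once two prime divisors have order at $p$ larger than their degree. We find the two divisors with the orbifold Riemann--Roch formula.

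\medskip

The vanishing argument does not depend on the Picard rank, and it gives our second result.

\begin{theorem}[cf.\ Corollary \ref{cor:mobile}]\label{thm:B}
Let $X$ be a Fano threefold, not necessarily $\bQ$-factorial. If $|-K_X|$ is non-empty and has no fixed component, then $X$ has a $\bQ$-smoothing.
\end{theorem}

The general anticanonical divisor is allowed to be reducible or non-normal here.

\medskip

We do not prove the whole conjecture. Among Mori--Fano threefolds, our results leave those with $h^0(-K_X)\le1$, degree less than $\frac13$, and Gorenstein index a multiple of $4$ greater than $4$. In higher rank, we say nothing when $|-K_X|$ is empty or has a fixed component. We close with two examples showing that fixed components are a real obstacle for the method.

\medskip

\emph{Structure of the paper.} Section \ref{sec:2} contains the deformation criterion and the proofs of both theorems. Section \ref{sec:3} contains the examples.

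\section{Deforming $A_{1,2}/4$ points on Fano threefolds}\label{sec:2}

Let $V\subset\bC^4$ be the hypersurface $f=x^2+y^2+z^3+u^2=0$, graded by
\[
\operatorname{wt}(x,y,z,u)=(3,3,2,3).
\]
Since $V$ is irreducible, the weighted order $v$ is a valuation on $\widehat\cO_{V,0}$.

Let $p\in X$ be an $A_{1,2}/4$ point, and fix an identification of its index one cover with $(V,0)$. A generator of $\bZ/4$ multiplies the volume form of $V$ by $\sqrt{-1}$. Local sections of $\cO_X(-jK_X)$ are therefore the functions on $V$ that the generator multiplies by $\sqrt{-1}^{\,j}$. We say that these functions, and the divisors linearly equivalent to $-jK_X$ near $p$, have \emph{type} $j\in\bZ/4$. Thus $x,y,z,u$ have types $1,3,2,1$. If an effective divisor $D$ is defined by such a function $h$, we put $v_p(D)=v(h)$.

A linear system is \emph{mobile} if it is non-empty and has no fixed component. We write $T^1_X$ and $T^1_p$ for the spaces of first order deformations of $X$ and of the germ $(X,p)$. The space $T^1_p$ is one-dimensional, and the miniversal deformation of the germ is
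\begin{equation}\label{eq:versal}
(f+sz=0)\big/\tfrac14(1,3,2,1),
\end{equation}
see \cite[\S2]{San17a}. For $s\neq0$ its only singularities are quotient points, one of index $4$ and one of index $2$.

Everything in this section rests on the following criterion.

\begin{theorem}\label{thm:main}
Let $p$ be an $A_{1,2}/4$ point of a Fano threefold $X$. Suppose that there are an integer $m>0$ and a mobile linear system $\cM\subset|-mK_X|$ with $v_p(D)>m$ for all $D\in\cM$. Then $T^1_X\to T^1_p$ is surjective.
\end{theorem}

We will deduce two consequences.

\begin{corollary}\label{cor:mobile}
A Fano threefold with mobile anticanonical system has a $\bQ$-smoothing.
\end{corollary}

\begin{corollary}\label{cor:mori}
Let $X$ be a Mori--Fano threefold. If $h^0(-K_X)\ge2$, or $(-K_X)^3\ge\frac13$, or $4K_X$ is Cartier, then $X$ has a $\bQ$-smoothing.
\end{corollary}

\subsection{A vanishing theorem for one-forms}

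The main step is a statement on threefolds whose relevant singularities are isomorphic to $(V,0)$. For other forms of Nakano vanishing for non-ample line bundles, see \cite{Wu20}.

\begin{proposition}\label{prop:van}
Let $Z$ be a normal projective threefold, $\Sigma\subset Z$ a finite set with $Z^\circ=Z\setminus\Sigma$ smooth, and $H$ an ample Cartier divisor. Let $\Sigma_0\subset\Sigma$, and fix an isomorphism $\widehat\cO_{Z,q}\cong\widehat\cO_{V,0}$ for each $q\in\Sigma_0$. Assume that $\cM\subset|mH|$ is mobile and that its members have weighted order greater than $m$ at every point of $\Sigma_0$.

If $\eta\in H^1(Z^\circ,\Omega^1_{Z^\circ}(-H))$ vanishes on the punctured spectrum of $\cO_{Z,q}$ for all $q\in\Sigma\setminus\Sigma_0$, then $\eta=0$.
\end{proposition}

We use logarithmic Akizuki--Nakano vanishing in the following form. Let $W$ be a smooth projective threefold, $\Delta$ a simple normal crossing divisor, and $A$ an ample $\bQ$-divisor whose fractional part is supported on $\Delta$. Then
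\begin{equation}\label{eq:AN}
H^1\bigl(W,\Omega^1_W(\log\Delta)(-\lceil A\rceil)\bigr)=0.
\end{equation}
This is Serre dual to the vanishing of $H^2(W,\Omega_W^2(\log\Delta)(\lceil A\rceil-\Delta))$ in \cite[Theorem 2.1.1]{AMPW}; see also \cite[\S6]{EV92}.

To apply it we need a local computation. Put $V^\circ=V\setminus\{0\}$ and $(x_1,x_2,x_3)=(x,y,u)$. The three affine open sets $x_i\ne0$ cover $V^\circ$.

\begin{lemma}\label{lem:local}
The space $H^1(V^\circ,\Omega^1)$ is two-dimensional, with weights $-1$ and $1$. Consequently every class is represented by a \v Cech cocycle
\[
\eta_{ij}=\frac{\alpha_{ij}}{(x_ix_j)^k},
\]
where the $\alpha_{ij}$ are polynomial one-forms whose terms all have weight at least $6k-1$.
\end{lemma}

\begin{proof}
On $V^\circ$ we have the conormal sequence
\[
0\longrightarrow\cO\cdot df\longrightarrow\Omega^1_{\bC^4}|_{V^\circ}\longrightarrow\Omega^1_{V^\circ}\longrightarrow0 .
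\]
Since $V$ is Cohen--Macaulay, $H^1(V^\circ,\cO)=0$. Hence $H^1(V^\circ,\Omega^1)$ is identified with $(0:J)\,df$, where $(0:J)\subset H^3_0(\cO_V)$ is the annihilator of the Jacobian ideal $J=(x,y,u,z^2)$.

By graded local duality, $(0:J)$ is dual to $\omega_V/J\omega_V$. The generator of $\omega_V$ has weight $11-6=5$, so $\omega_V/J\omega_V$ has weights $5$ and $7$. As $df$ has weight $6$, we obtain the weights $1$ and $-1$. The last assertion follows because the \v Cech complex is graded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:van}]
Let $T$ be the union of $\Sigma$ and the base locus of $\cM$. It has codimension at least two. For $q\in\Sigma_0$, let $I_q\subset\cO_Z$ be the ideal supported at $q$ that corresponds to $(x,y,u)$. Choose a resolution $\mu\colon W\to Z$, obtained by blowing up an ideal supported on $T$, such that:
\begin{itemize}
\item $\Delta=\mu^{-1}(T)$ is a simple normal crossing divisor;
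\item $\mu^*\cM$ is the sum of a free system $|G|'\subset|G|$ and a fixed divisor $F$;
\item $\prod_{q\in\Sigma_0}I_q\cdot\cO_W=\cO_W(-E)$ for an effective divisor $E$.
\end{itemize}
Both $E$ and $F$ are supported on $\Delta$. There is also an effective divisor $\Xi$ supported on $\Delta$ with $-\Xi$ $\mu$-ample.

Let $\Gamma$ be a component of $E$, with multiplicity $e$. The functions $x,y,u$ vanish to order at least $e$ along $\Gamma$. Since $z^3\in(x,y,u)^2$, the function $z$ vanishes to order at least $2e/3$. Therefore
\begin{equation}\label{eq:order}
\operatorname{ord}_\Gamma(h)\ \ge\ \tfrac e3\,v(h)\qquad\text{for all }h\in\widehat\cO_{V,0}.
\end{equation}
The hypothesis on $\cM$ now gives $F\ge\frac{m+1}{3}E$. For small rational $\epsilon>0$, set
\[
D=\frac{F}{m+1}+\epsilon\,\Xi,\qquad
A=\mu^*H-D\ \sim_\bQ\ \frac{G+\mu^*H}{m+1}-\epsilon\,\Xi .
\]
Then $D\ge E/3$ and $A$ is ample. By \eqref{eq:AN}, the locally free sheaf
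\[
\cF=\Omega^1_W(\log\Delta)\bigl(\lfloor D\rfloor-\mu^*H\bigr)
\]
has $H^1(W,\cF)=0$.

Pulling back forms, $\eta$ defines a class $\eta'\in H^1(\mu^{-1}(Z^\circ),\cF)$. We claim that $\eta'$ extends to $W$. The obstruction lies in
\[
\bigoplus_{q\in\Sigma}H^2_{\mu^{-1}(q)}(W,\cF).
\]
The summand at $q$ is unchanged by the flat base change $\widehat W=W\times_Z\Spec\widehat\cO_{Z,q}$. It therefore suffices to extend $\eta'$ from $\widehat W\setminus\mu^{-1}(q)$ to $\widehat W$. For $q\notin\Sigma_0$ the class to be extended is zero.

Let $q\in\Sigma_0$, and trivialize $H$ near $q$. The group $H^1(V^\circ,\Omega^1)$ has finite length, so it is unchanged by completion. Hence $\eta$ is represented on the punctured formal neighborhood by a cocycle $\eta_{ij}$ as in Lemma \ref{lem:local}. Cover $\widehat W$ by the open sets $W_i$ on which $x_i$ generates $\cO(-E)$. On $W_i\cap W_j$ the form $\eta_{ij}$ is regular away from $E$.

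Let $\Gamma$ be a component of $E$ that meets $W_i\cap W_j$, with multiplicity $e$. Measure the order of a one-form along $\Gamma$ as a section of $\Omega^1(\log\Delta)$. Then $dh$ has order at least $\operatorname{ord}_\Gamma(h)$ for every function $h$. By \eqref{eq:order}, the order of $\eta_{ij}$ is at least
\[
(6k-1)\tfrac e3-2ke=-\tfrac e3 .
\]
This order is an integer, and $D\ge E/3$, so $\eta_{ij}$ is a section of $\cF$ on $W_i\cap W_j$. The resulting class in $H^1(\widehat W,\cF)$ extends $\eta'$, and the claim follows.

Thus $\eta'=0$. Restricting to $W\setminus\Delta=Z\setminus T$, we find that $\eta$ vanishes on $Z\setminus T$. On a smooth variety, removing a closed set of codimension at least two is injective on $H^1$ of a locally free sheaf. Hence $\eta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $U$ be the smooth locus of $X$, and $\Theta_X$ the tangent sheaf. We first describe what an obstruction at $p$ looks like.

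\begin{lemma}\label{lem:dual}
Suppose that $T^1_X\to T^1_p$ is zero. Then there is a class $\eta\in H^1(U,\Omega^1_U\otimes\omega_U)$ that is non-zero on the punctured spectrum at $p$, and zero on the punctured spectrum at every other singular point.
\end{lemma}

\begin{proof}
Since $X$ is Cohen--Macaulay with isolated singularities, $T^1_X=H^1(U,\Theta_X)$ and $T^1_p=H^2_p(\Theta_X)$; see \cite{Sch71} and \cite[\S2]{San17a}. Consider the exact sequence
\[
H^1(U,\Theta_X)\longrightarrow\bigoplus_{q\in X\setminus U}H^2_q(\Theta_X)\longrightarrow H^2(X,\Theta_X).
\]
Take a linear form on the middle term that is non-zero on the summand at $p$ and zero on the others. By assumption it kills the image of the first map, so it comes from a linear form on $H^2(X,\Theta_X)$.

By Serre duality and local duality, the dual of the second map is the localization map
\[
\Ext^1(\Theta_X,\omega_X)\longrightarrow\bigoplus_q\mathcal Ext^1(\Theta_X,\omega_X)_q .
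\]
We thus obtain an extension $0\to\omega_X\to\mathcal E\to\Theta_X\to0$ that splits at every singular point except $p$, and does not split at $p$. It does not split on the punctured spectrum at $p$ either, because a retraction $\mathcal E\to\omega_X$ would extend over $p$ by reflexivity of $\omega_X$. Let $\eta$ be its class on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $\dim T^1_p=1$, it suffices to rule out a class $\eta$ as in Lemma \ref{lem:dual}. Choose $n$ such that $-nK_X$ is a very ample Cartier divisor. A smooth member of $|-nK_X|$ contained in $U$ defines a cyclic cover
\[
\pi\colon Z=\Spec_X\bigoplus_{i=0}^{n-1}\cO_X(iK_X)\longrightarrow X .
\]
The variety $Z$ is normal and $Z^\circ=\pi^{-1}(U)$ is smooth. Over an analytic neighborhood of a singular point, $Z$ is a disjoint union of copies of the index one cover. In particular $H=\pi^*(-K_X)$ is an ample Cartier divisor.

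Put $\Sigma=Z\setminus Z^\circ$ and $\Sigma_0=\pi^{-1}(p)$. The system $\pi^*\cM\subset|mH|$ is mobile, and its members have weighted order greater than $m$ along $\Sigma_0$. Pull back $\eta$ to $\eta_Z\in H^1(Z^\circ,\Omega^1_{Z^\circ}(-H))$. This class vanishes on the punctured spectra at the points of $\Sigma\setminus\Sigma_0$, so $\eta_Z=0$ by Proposition \ref{prop:van}. But $\pi$ is finite \'etale over the punctured spectrum at $p$, so pull-back is injective on cohomology there. This contradicts the choice of $\eta$.
\end{proof}

\subsection{Steep divisors on Mori--Fano threefolds}

In this subsection $X$ is a Mori--Fano threefold with only quotient and $A_{1,2}/4$ singularities, $p$ is an $A_{1,2}/4$ point, and $L=-K_X$. Every Weil divisor $N$ satisfies $N\sim_\bQ(\deg N)L$ for a unique $\deg N\in\bQ$. Near any point, $N$ is linearly equivalent to a multiple of $K_X$ \cite[Corollary 5.2]{Kaw88}. In particular $N$ has a type at $p$.

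We call a prime divisor $S$ \emph{steep} if $v_p(S)>\deg S$. Two distinct steep divisors have multiples in a common system $|mL|$, and these span a pencil as in Theorem \ref{thm:main}. So we need the following statement.

\begin{proposition}\label{prop:steep}
If $X$ has at most one steep divisor, then $h^0(L)\le1$, $L^3<\frac13$, and $4L$ is not Cartier.
\end{proposition}

Assume the hypothesis of the proposition. Let $S$ be the steep divisor, and put $a=\deg S$. If there is none, terms $h^0(N-S)$ below are to be read as zero.

An effective divisor $D$ with $v_p(D)>\deg D$ has a steep component, so it contains $S$. Therefore
\begin{equation}\label{eq:count}
h^0(N)-h^0(N-S)\ \le\ \nu(N),
\end{equation}
where $\nu(N)$ is the dimension of the space of functions on $V$ of the type of $N$, modulo those of order greater than $\deg N$. The monomials of weight less than $4$ are $1,z,x,y,u$. Hence
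\begin{equation}\label{eq:small}
\begin{aligned}
h^0(N)&=h^0(N-S)&&\text{if $N$ has odd type and $\deg N<3$},\\
h^0(N)&=h^0(N-S)&&\text{if $N$ has type $2$ and $\deg N<2$},\\
h^0(N)&\le h^0(N-S)+1&&\text{if $N$ has type $0$ and $\deg N<4$}.
\end{aligned}
\end{equation}
We also need $\nu(13L)$. The monomials of degree at most one in $y$ form a basis of $\cO_V$. Those of type $1$ and weight at most $13$ are
\[
(x,u)\cdot\{1,z^2,z^4\},\qquad (x,u)^3\cdot z,\qquad y\cdot\{z,z^3,z^5\},\qquad y\cdot(x,u)^2\cdot\{1,z^2\},
\]
where $(x,u)^j$ stands for the monomials of degree $j$ in $x,u$. Thus $\nu(13L)=6+4+3+6=19$.

\medskip

Next we recall Reid's Riemann--Roch formula \cite[\S10]{Rei87}. The basket of $X$ consists of points $Q$ of type $\frac1r(1,-1,b)$. A quotient point contributes itself, and an $A_{1,2}/4$ point contributes one point of index $4$ and one of index $2$. For $k\in\bZ$, with residue $\bar k\in[0,r)$, put
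\[
\beta_r(k)=\frac{\bar k(r-\bar k)}{2r}.
\]
Its mean over $\bZ/r$ is $\bar\beta_r=(r^2-1)/12r$. If $N\sim iK_X$ at the point underlying $Q$, with $i\ge0$, set
\[
\beta_Q(N)=\beta_r(ib),\qquad c_Q(N)=\sum_{j=0}^{i-1}\bigl(\beta_r(jb)-\bar\beta_r\bigr).
\]
Both depend only on $i$ modulo $r$. For $n=\deg N$, the formula reads
\begin{equation}\label{eq:RR}
\chi(N)=1+\frac{n(n+1)(2n+1)}{12}L^3+\frac n{12}\,L\cdot c_2+\sum_Qc_Q(N).
\end{equation}
Moreover $L\cdot c_2=24-\sum_Q(r-\frac1r)$, and this number is non-negative \cite{KMMT00}. The two basket points of $p$ contribute $\frac{21}4$ to the sum. The \emph{remaining} basket points therefore satisfy
\begin{equation}\label{eq:budget}
\sum\Bigl(r-\frac1r\Bigr)\le\frac{75}4,\qquad\text{and in particular } r\le18 .
\end{equation}

Define $\psi(N)=\chi(N)-\chi(N-L)$. By \eqref{eq:RR},
\begin{equation}\label{eq:psi}
\psi(N)=2+\frac{n^2}2L^3-\sum_Q\beta_Q(N).
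\end{equation}
Serre duality gives $\psi(N)=\chi(N)+\chi(-N)=\psi(-N)$. Kawamata--Viehweg vanishing gives $\chi(N)=h^0(N)$ for $n>-1$. Hence
\begin{equation}\label{eq:psih}
\psi(N)=h^0(N)-h^0(N-L)\ \text{ if }n>0,\qquad
\psi(N)=h^0(N)+h^0(-N)\ \text{ if }|n|<1 .
\end{equation}

\begin{lemma}\label{lem:bounds}
\begin{enumerate}
\item For every Weil divisor $N$, we have $\sum_Q\beta_Q(N)\le\frac{29}8$.
\item For all Weil divisors $N,N'$, we have $\sum_Q|c_Q(N)-c_Q(N')|\le8$. If $4L$ is Cartier, this sum is at most $2$.
\item Let $D_1,D_2,D_3$ be Weil divisors. If at each singular point one of $D_1,D_2$ is Cartier, then $D_1\cdot D_2\cdot D_3\in\bZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two basket points of $p$ contribute $0$, $\frac12$ or $\frac58$, according to the type of $N$. Suppose that $j$ of the remaining points have index $2$; each contributes at most $\frac14$. By \eqref{eq:budget} we have $j\le12$, and if $j\ge11$ there are no further points. For $r\ge3$ we have $\beta_r\le\frac2{15}(r-\frac1r)$. So for $j\le10$ the remaining points contribute at most
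\[
\tfrac j4+\tfrac2{15}\bigl(\tfrac{75}4-\tfrac{3j}2\bigr)=\tfrac52+\tfrac j{20}.
\]
In all cases they contribute at most $3$.

(2) A difference of two values of $c_Q$ is a sum of terms $\beta_r(k)-\bar\beta_r$ over distinct residues $k$. Its absolute value is thus at most
\[
o_r=\frac12\sum_{k\in\bZ/r}\bigl|\beta_r(k)-\bar\beta_r\bigr| .
\]
We have $o_2=\frac18$ and $o_4=\frac5{16}$. In both cases $o_r=\frac1{12}(r-\frac1r)$, which gives the bound $2$ when $4L$ is Cartier.

In general, Cauchy--Schwarz and the identity $\sum_{k=0}^{r-1}k^2(r-k)^2=(r^5-r)/30$ give
\[
o_r\le\frac12\sqrt{\frac{(r^2-1)(r^2+11)}{720}}\le\frac{r^2+5}{53}\le\frac25\Bigl(r-\frac1r\Bigr)\qquad(2\le r\le18).
\]
The last inequality compares a convex function with a concave one, so it suffices to check it at $r=2$ and $r=18$. By \eqref{eq:budget}, the total is at most $\frac7{16}+\frac{15}2<8$.

(3) Move $D_1$ in its linear equivalence class so that its support avoids the singular points at which it is Cartier. Then $D_2$ is Cartier along this support. So $D_1\cdot D_2$ is represented by an integral one-cycle contained in the smooth locus of $X$, where $D_3$ is Cartier.
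\end{proof}

The most delicate case of Proposition \ref{prop:steep} is handled by the next lemma.

\begin{lemma}\label{lem:odd}
If $S$ has odd type, then $a\ge1$.
\end{lemma}

\begin{proof}
Suppose that $a<1$. By \eqref{eq:small} we have $h^0(S)=h^0(2S)=h^0(3S)=1$. Thus $\psi(S)=1$ and $\psi(2S)\le1$. Put $d=L\cdot S^2=a^2L^3>0$.

For each basket point choose an integer $k_Q\in[0,r/2]$ such that $\beta_Q(jS)=\beta_r(jk_Q)$ for all $j$. It is zero exactly when $S\sim iK_X$ locally with $r\mid i$. Since $4\beta_r(k_Q)-\beta_r(2k_Q)=k_Q$, formula \eqref{eq:psi} gives
\[
\sum_Q\frac{k_Q(r-k_Q)}r=2+d,\qquad
\sum_Qk_Q=6-4\psi(S)+\psi(2S)=2+\psi(2S)\le3 .
\]
Both basket points of $p$ have $k_Q=1$, and together they contribute only $\frac54$ to the first sum. So exactly one more basket point has $k_Q\ne0$, and it has $k_Q=1$. From now on $r$ denotes its index. We obtain
\[
d=\frac14-\frac1r,\qquad \psi(2S)=1,\qquad h^0(2S-L)=0 .
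\]
As $d>0$, we have $r\ge5$. This basket point is therefore a quotient point $q$ of $X$, and $S$ is Cartier away from $p$ and $q$. If $r=5$, then $20S$ is Cartier, and $20S^3=20ad=a$ is an integer by Lemma \ref{lem:bounds}(3). This is false, so $r\ge6$.

The second difference of $\beta_r$ at $k$ equals $-\frac1r$ if $r\nmid k$, and $1-\frac1r$ if $r\mid k$. Since $d+\frac12+\frac14+\frac1r=1$, formula \eqref{eq:psi} gives, for every Weil divisor $N$,
\begin{equation}\label{eq:second}
\psi(N+S)-2\psi(N)+\psi(N-S)=1-\delta_2(N)-\delta_p(N)-\delta_q(N).
\end{equation}
Here $\delta_2$, $\delta_p$, $\delta_q$ are the indicator functions of the conditions ``$N$ has even type'', ``$N$ is Cartier at $p$'' and ``$N$ is Cartier at $q$''. Starting from $\psi(0)=2$ and $\psi(S)=1$, we find
\[
\psi(jS)=1,\ 1,\ 2,\ 2,\ 3\qquad\text{for }j=2,\ 3,\ 4,\ 5,\ 6 .
\]
If $a<\frac13$, then \eqref{eq:small} gives $h^0(6S)=h^0(5S)=h^0(4S)\le2$. This contradicts $h^0(6S)\ge\psi(6S)=3$.

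Hence $\frac13\le a<1$. From $\psi(3S)=h^0(3S)$ we get $h^0(3S-L)=0$, and in particular $3S\not\sim L$. Put $h=h^0(L)$ and $\phi(j)=\psi(jS-L)$. By \eqref{eq:small}, we have $h^0(L-S)=h$ and $h^0(L-2S)=h^0(L-3S)=0$. Then \eqref{eq:psih} gives
\[
\phi(0)=h-1,\qquad\phi(1)=h,\qquad\phi(2)=0,\qquad\phi(3)\le0 .
\]

Apply \eqref{eq:second} to $N=S-L$, which has even type. We obtain
\[
\delta_p(S-L)+\delta_q(S-L)=h+1 .
\]
If $S-L$ were Cartier at both $p$ and $q$, then $(S-L)\cdot S^2=(a-1)d$ would be an integer by Lemma \ref{lem:bounds}(3). But it lies in $(-\frac14,0)$. So $h=0$, and $S-L$ is Cartier at exactly one of the two points.

Now apply \eqref{eq:second} to $N=2S-L$, which has odd type. We obtain $\phi(3)=1-\delta_q(2S-L)$, so $2S-L$ is Cartier at $q$. As $L$ generates the local class group $\bZ/r$, the index $r$ is odd. As $S$ is not Cartier at $q$, neither is $S-L$. Hence $S-L$ is Cartier at $p$.

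By Lemma \ref{lem:bounds}(3), both
\[
(2S-L)\cdot4S\cdot S=4(2a-1)d\qquad\text{and}\qquad(S-L)\cdot rS\cdot S=r(a-1)d
\]
are integers. The first has absolute value less than $1$, so $a=\frac12$. The second then equals $(4-r)/8$, which is not an integer because $r$ is odd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:steep}]
If $4L$ is Cartier, then $L^3\ge\frac14$ by Lemma \ref{lem:bounds}(3). So it suffices to show that $h^0(L)\le1$, that $L^3<\frac13$, and that $L^3<\frac14$ when $4L$ is Cartier.

Suppose first that $S$ exists and $a<1$. By Lemma \ref{lem:odd}, its type is even. Iterating \eqref{eq:small} shows that $h^0(N)=0$ for every $N$ of odd type and degree less than $3$. In particular $h^0(L)=0$. Let $k$ be the largest integer with $ka<2$. Then $ka\ge\frac43$: this holds because $k\ge2$ if $a\ge\frac23$, and because $ka\ge2-a$ otherwise. The divisor $N=L+kS$ has odd type and degree in $[\frac73,3)$. By \eqref{eq:psi}, \eqref{eq:psih} and Lemma \ref{lem:bounds}(1),
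\[
2+\frac{49}{18}L^3-\frac{29}8\ \le\ \psi(N)=-h^0(kS)\ \le\ -1 .
\]
Thus $L^3\le\frac{45}{196}<\frac14$.

In the other cases, either $S$ does not exist or $a\ge1$. Then $h^0(L)=h^0(L-S)\le1$, and \eqref{eq:count} gives
\[
h^0(13L)-h^0(13L-S)\le19 .
\]
If $S$ does not exist or $a>13$, the second term is zero. Then
\[
19\ \ge\ \psi(13L)\ \ge\ \frac{169}2L^3-\frac{13}8,
\]
so $L^3<\frac14$.

Finally, let $1\le a\le13$. Then $13L-S$ has degree in $[0,12]$, and both terms are computed by \eqref{eq:RR}. The polynomial part of \eqref{eq:RR} is increasing for $n\ge0$, and it increases by at least $\frac{169}2L^3$ from $n=12$ to $n=13$. Lemma \ref{lem:bounds}(2) gives $\frac{169}2L^3\le19+8$, that is, $L^3\le\frac{54}{169}<\frac13$. When $4L$ is Cartier it gives $\frac{169}2L^3\le19+2$, that is, $L^3\le\frac{42}{169}<\frac14$.
\end{proof}

\subsection{Proofs of the corollaries}

We use two theorems of Sano. The Kuranishi space of a Fano threefold is smooth \cite[Theorem 1.7]{San16}. Every Fano threefold has a one-parameter deformation whose general fiber has only quotient and $A_{1,2}/4$ singularities \cite[Theorem 1.1]{San17a}.

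Let $X$ be a Fano threefold, and $\cX\to B$ its Kuranishi family over a small ball. A deformation of a terminal threefold point lifts to its index one cover \cite[Proposition 2.15]{San16}. Consequently, after shrinking $B$, all fibers $X_t$ are Fano threefolds, and the sheaves $\cO_\cX(iK_{\cX/B})$ are flat over $B$ and commute with base change. By openness of versality \cite{Bin80}, we may assume that the family is versal at every point of $B$.

\begin{lemma}\label{lem:open}
Each of the following properties passes from $X$ to $X_t$ for all small $t$: being Mori--Fano; having mobile anticanonical system; and each of the three conditions in Corollary \ref{cor:mori}.
\end{lemma}

\begin{proof}
The degree is constant, and being Cartier is an open condition. Since $H^1(X,\cO_X(-K_X))=0$, anticanonical sections extend to $\cX$ and $h^0(-K_{X_t})$ is constant. Two anticanonical divisors with no common component extend to divisors with no common component on nearby fibers, by semicontinuity of fiber dimension.

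A Fano threefold $Y$ is Mori--Fano exactly when $\Cl(Y)$ has rank one. Let $\widetilde Y\to Y$ be a resolution. As $Y$ has isolated singularities, $H^4(Y,\bQ)$ is pure \cite{Ste83}, so $H_4(\widetilde Y,\bQ)\to H_4(Y,\bQ)$ is surjective. Its kernel is spanned by the exceptional divisors. Since $H^1(\cO_{\widetilde Y})=H^2(\cO_{\widetilde Y})=0$, it follows that $\Cl(Y)\otimes\bQ\cong H_4(Y,\bQ)$.

The cokernel of the specialization map $H^4(X,\bQ)\to H^4(X_t,\bQ)$ embeds in the sum of the groups $H^4$ of the local nearby fibers at the singular points of $X$. These are three-dimensional Stein spaces, so the groups vanish. Hence $b_4(X_t)\le b_4(X)$, and the Mori--Fano property passes to $X_t$.
\end{proof}

\begin{proof}[Proofs of Corollaries \ref{cor:mobile} and \ref{cor:mori}]
Let $X$ satisfy the hypotheses of one of the corollaries. By Lemma \ref{lem:open}, we may assume that every $X_t$ does. Some fibers have only quotient and $A_{1,2}/4$ singularities. Among these choose one, $Y$, with the fewest $A_{1,2}/4$ points, and suppose that it has such a point $p$.

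We claim that Theorem \ref{thm:main} applies to $(Y,p)$. For Corollary \ref{cor:mobile}, take $\cM=|-K_Y|$. Its members have type $1$, so their order at $p$ is at least $3$. For Corollary \ref{cor:mori}, Proposition \ref{prop:steep} provides two steep divisors, and we take the pencil spanned by suitable multiples of them.

Thus $T^1_Y\to T^1_p$ is surjective. Since the Kuranishi space of $Y$ is smooth, $Y$ has a one-parameter deformation along which the parameter $s$ of \eqref{eq:versal} is not identically zero. Its general fiber has only quotient singularities near $p$. Every other $A_{1,2}/4$ point either persists or is replaced by quotient points, and quotient points are rigid \cite{Sch71}. By versality these fibers occur in $\cX\to B$, which contradicts the choice of $Y$. So $Y$ has only quotient singularities.

The non-quotient singular points of the fibers form a closed analytic subset of $\cX$: locally it is the image of the relative singular locus of the family of index one covers. Its image $B'\subset B$ is analytic, and we have shown that $B'\ne B$. A small disc through $0$ that meets $B'$ at most in $0$ gives a $\bQ$-smoothing of $X$.
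\end{proof}

\section{Linear systems with a fixed component}\label{sec:3}

Mobility was used in Proposition \ref{prop:van} to ensure that the set $T$ has codimension at least two. A positive answer to the second question below would prove the conjecture in full, and a positive answer to the first would enlarge the range of the method.

\begin{question}\label{q}
\begin{enumerate}
\item Does Proposition \ref{prop:van} remain true if $\cM$ has fixed components?
\item Does every $A_{1,2}/4$ point of a Fano threefold satisfy the hypothesis of Theorem \ref{thm:main}?
\end{enumerate}
\end{question}

Both answers are negative. The first example has local-to-global obstructions at points of type $(V,0)$, a phenomenon already observed by Namikawa \cite[Example 5]{Nam97}.

\begin{example}[A hypersurface with eleven cusps]
Let $X\subset\bP(1,1,1,4,6)$, with coordinates $w_0,w_1,w_2,z,y$, be defined by
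\[
w_0F(w_0,w_1,w_2)+y^2+z^3=0,
\]
where $F$ is a general form of degree $11$. This is a Fano threefold with $-K_X=\cO(1)$. Its singularities are one point $\frac12(1,1,1)$ and eleven points of type $(V,0)$, given by $w_0=F=y=z=0$. The anticanonical divisor $w_0=0$ has weighted order $3>1$ at each of the eleven points.

Suppose that Proposition \ref{prop:van} held for the system consisting of this one divisor, pulled back to a cyclic cover. The duality argument of Lemma \ref{lem:dual} would then show that $T^1_X$ surjects onto the sum of the eleven local spaces $T^1$, which has dimension $22$.

However, the anticanonical ring lifts to any first order deformation, because $H^1(X,\cO_X(-mK_X))=0$ for $m\ge0$. Such a deformation is therefore given by a form of degree $12$. Its image in the local spaces is its class modulo $(w_0,F,y,z^2)$, which can be written
\[
G_{12}(w_1,w_2)+z\,G_8(w_1,w_2)\pmod{F(0,w_1,w_2)}.
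\]
These classes span a space of dimension at most $11+9=20$. So Question \ref{q}(1) has a negative answer.
\end{example}

The second example shows that the criterion can fail in small degree, even when a $\bQ$-smoothing exists.

\begin{example}[A hypersurface of degree $\frac1{60}$]
Write $w_i$ for the coordinate of weight $i$ on $\bP(1,4,5,6,15)$. Let $X$ be general among the hypersurfaces of degree $30$ whose equation omits the monomial $w_4^6w_6$. By Bertini's theorem, $X$ is quasi-smooth away from the coordinate point $p$ of $w_4$. Its singularities away from $p$ are terminal quotient points.

At $p$, give $w_1,w_5,w_6,w_{15}$ the weights $3,3,2,3$. The leading part of the equation is $Q(w_1,w_5)+w_{15}^2+w_6^3$, with $Q$ a general quadratic form. So $p$ is an $A_{1,2}/4$ point and these weights define $v_p$. The threefold $X$ is Fano, with $-K_X=\cO(1)$ and $(-K_X)^3=\frac1{60}$.

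Take a form of degree $m$ that does not vanish identically on the surface $w_1=0$. On this surface it is a non-zero combination of monomials $w_4^aw_5^bw_6^cw_{15}^e$ with $e\le1$. The monomials $w_5^bw_6^cw_{15}^e$ are linearly independent in the associated graded ring of the index one cover of the surface at $p$, and they have weight $3b+2c+3e\le m$. So the form has order at most $m$ at $p$.

Hence $w_1=0$ is a fixed component of every subsystem of $|-mK_X|$ of order greater than $m$, and Question \ref{q}(2) has a negative answer. Nevertheless, restoring the monomial $w_4^6w_6$ gives a $\bQ$-smoothing of $X$.
\end{example}

\end{document}
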